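# Rational homotopy under almost nonnegative curvature operator and positive Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed simply connected manifolds are considered whose curvature operator is almost nonnegative and whose Ricci curvature is positive on a definite fraction of the volume. No lower volume bound and no upper curvature bound is assumed. The Betti numbers of such a manifold, and the ranks of its homotopy groups in any prescribed range, are shown to be bounded by those of a finite quotient of a compact symmetric space. It follows that the manifold is rationally elliptic if its dimension is at most seven, and in every dimension if its second Betti number is nearly maximal. This answers part of a question of Herrmann, Sebastian and Tuschmann. The main tools are heat semigroups on tensor bundles and homotopy transfer.

## 1 Introduction

**Background.** A simply connected closed manifold is *rationally elliptic* if only finitely many of its homotopy groups are infinite. Bott's conjecture asserts that nonnegative sectional curvature forces this, and Grove has extended the conjecture to almost nonnegative curvature; see Grove–Halperin [12] and Totaro [26].

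For nonnegative curvature *operator* the conjecture is known. By Gallot–Meyer [11] such a manifold has the real cohomology of a symmetric space, and the classification was completed by Böhm–Wilking [4]. Herrmann, Sebastian and Tuschmann [14] studied manifolds which carry, for each $\varepsilon>0$, a metric of diameter one with curvature operator $R\ge-\varepsilon$. They found simply connected examples which admit no metric with $R\ge 0$. In their Question 4.5 they asked whether all manifolds of the class are rationally elliptic. The companion question on the sign of the Euler characteristic is studied by Cai [6].

If the volume is bounded below, Bamler, Cabezas-Rivas and Wilking [2] use Ricci flow to produce a metric with $R\geq0$, and the answer is yes. The difficulty is collapse, for which see Lott [19]. The manifold may have very small positively curved factors, and then the Ricci flow becomes singular almost at once. Without a volume bound, the Bochner method gives $b_q\le\binom nq$; see Bérard [3]. We know of no published result which gives ellipticity in that situation.

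**Main Results.** Let $\mathcal M(n,\kappa,\varepsilon)$ be the class of closed simply connected Riemannian $n$-manifolds with
$$\operatorname{diam}M\le1,\qquad R\ge-\varepsilon,\qquad \operatorname{vol}\{x:\operatorname{Ric}_x\ge\kappa\}\ge\kappa\operatorname{vol}M .$$
By Myers' theorem, a closed simply connected manifold with $\operatorname{Ric}\ge n-1$ and $R\ge-\varepsilon/\pi^2$ lies in $\mathcal M(n,1,\varepsilon)$ after rescaling. Products of round spheres of very different radii show that neither volume nor curvature is controlled in this class. We write $P_X(z)$ for the Poincaré polynomial of $X$.

**Theorem 1.1.** *Given $n\ge2$, $\kappa>0$ and $k_0\geq 2$, there is $\varepsilon>0$ with the following property. For each $M\in\mathcal M(n,\kappa,\varepsilon)$ there are a compact simply connected symmetric space $S$ of dimension $n$, and a finite group $\Gamma$ of orientation preserving isometries of $S$ with a common fixed point, such that*

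1. *$P_{S/\Gamma}(z)-P_M(z)=(1+z)Q(z)$ for a polynomial $Q$ with nonnegative coefficients;*
2. *$\operatorname{rank}\pi_k(M)\le\operatorname{rank}\pi_k(S/\Gamma)$ for $2\le k\le k_0$.*

**Theorem 1.2.** *Given $n\geq 2$ and $\kappa>0$, there is $\varepsilon>0$ such that every $M\in\mathcal M(n,\kappa,\varepsilon)$ has $b_2(M)\le n/2$. Moreover $M$ is rationally elliptic in each of the following cases:*

1. *$n\le7$;*
2. *$n$ is arbitrary and $b_2(M)\ge(n-3)/2$.*

The bound on $b_2$ is attained by products of two-spheres. Positive Ricci curvature alone gives no such bound, even in dimension four, by Sha–Yang [24].

These results fall short of a full answer to Question 4.5 in two respects. We assume some positivity of the Ricci curvature. We also do not remove the finite group $\Gamma$, and from dimension eight onwards $S/\Gamma$ need not be elliptic; see §6C.

The proof has three steps.

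- Eigentensors with small eigenvalue are almost parallel in $L^2$. We show that in the limit they become the invariants of a compact group $H\subset SO(n)$.
- We identify $H$ as a group of isometries of a symmetric space. The curvature may be unbounded, so we need an estimate whose error does not involve its size.
- We show that the real homotopy type of $M$ is a small deformation of the algebra of $H$-invariant forms.

The use of almost parallel eigenforms goes back to Gallot and Bérard [3]. Averaging curvature tensors over a holonomy group is the method of Simons [25]. Homotopy transfer by means of Hodge theory is due to Merkulov [20].

**Organisation.**

- §2. Semigroup estimates which do not depend on the volume.
- §3. Slow tensors and the definition of $H$.
- §4. Characterisation of $H$.
- §5. Small eigenforms as a homotopy commutative algebra.
- §6. Proofs of the theorems, and the situation in dimension eight.

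*List of symbols.*

- $V$: Euclidean $\mathbf R^n$.
- $\Delta$: the nonnegative Hodge Laplacian.
- $P_t$: the heat semigroup on functions.
- $\tilde R$, $L$, $D$: see §2A.
- $E_i^k$, $\Pi$: spaces of small eigentensors and the projections onto them, §3A.
- $H$, $\mathfrak h$: the limit group and its Lie algebra, §3C.
- $A$: the algebra $(\wedge V)^H$.

## 2 Lichnerowicz Laplacians; Notation

**A.** Identify $\wedge^2V$ with $\mathfrak{so}(V)$, the elements $e_i\wedge e_j$, $i<j$, being orthonormal. An *algebraic curvature operator* is a symmetric operator on $\wedge^2V$ satisfying the first Bianchi identity. If $\mathcal R=\sum_a\lambda_a\,\omega_a\otimes\omega_a$ is its spectral decomposition, define an endomorphism of tensors by
$$K(\mathcal R)T=-\sum_a\lambda_a\,\omega_a\cdot(\omega_a\cdot T),$$
where $\mathfrak{so}(V)$ acts by derivations. On forms $\Delta=\nabla^*\nabla+K(R)$, and on $q$-forms $K(\mathrm{Id})=q(n-q)$; see [21, Chapter 9].

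In this section $M$ is closed and connected, with $\operatorname{diam}M\le1$ and $R\ge-\varepsilon$, where $0\le\varepsilon\le1$. Integrals and $L^p$ norms refer to the volume measure normalised to have mass one. The letter $C$ denotes constants which depend only on $n$ and on the degrees of the tensors involved.

Put $\tilde R=R+\varepsilon\,\mathrm{Id}\ge0$, and let $\lambda_a\geq0$, $\omega_a$ be its eigenvalues and eigenvectors at a given point. On each tensor power $TM^{\otimes k}$ set
$$L=\nabla^*\nabla+K(\tilde R),\qquad |DT|^2=|\nabla T|^2+\sum_a\lambda_a|\omega_a\cdot T|^2 .$$
Then $\langle LT,T\rangle_{L^2}=\int|DT|^2$. The operator $L$ commutes with permutations of the factors, and
$$\Delta=L-\varepsilon q(n-q)\quad\text{on $q$-forms.}\tag{2.1}$$
Both $\nabla$ and the $\omega_a$ are derivations which kill the metric. Hence
$$|D(T\otimes T')|\le|DT|\,|T'|+|T|\,|DT'|,\tag{2.2}$$
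and a contraction or permutation increases $|DT|$ by at most a factor $C$.

**B.** Since $\operatorname{Ric}\ge-(n-1)$, the estimates of Li–Yau [17, 18] give
$$\|P_{1/2}f\|_\infty\le C\|f\|_2,\qquad \Big\|f-\int f\Big\|_2\le C\|df\|_2 .\tag{2.3}$$
Since $K(\tilde R)\ge0$, semigroup domination [15] gives the pointwise bounds
$$|e^{-tL}T|\le P_t|T|,\qquad |e^{-t\Delta}\phi|\le e^{n^2t}P_t|\phi| .\tag{2.4}$$

**Lemma 2.1.** *Let $E$ be the span of the eigentensors of $L$ on $TM^{\otimes k}$ with eigenvalue at most one. Then $\|T\|_\infty\le C\|T\|_2$ for $T\in E$, and $\dim E\le C$.*

*Proof.* Write $T=e^{-L/2}T'$ with $\|T'\|_2\le e^{1/2}\|T\|_2$, and apply (2.3) and (2.4). For an orthonormal basis $\{T_j\}$ of $E$ this bound gives $\sum_j|T_j(x)|^2\le C$ at every $x$. Now integrate. ∎

**C.** Bounds of the next type follow from the Bismut formulae for forms of Elworthy–Li [9] and Driver–Thalmaier [8]. We give a direct argument.

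**Lemma 2.2.** *For every smooth form $\phi$ and $0<t\le1$,*
$$\|d^*e^{-t\Delta}\phi\|_\infty\le Ct^{-1/2}\|\phi\|_\infty .$$

*Proof.* Put $u_s=e^{-s\Delta}\phi$. The Weitzenböck formula gives
$$(\partial_s+\Delta)|u_s|^2\le-2|\nabla u_s|^2+2n^2|u_s|^2 .$$
Differentiating $e^{-2n^2s}P_{t-s}|u_s|^2$ in $s$ and integrating, we find
$$\int_0^tP_{t-s}|\nabla u_s|^2\,ds\le C\|\phi\|_\infty^2 .$$
Also $d^*u_t=e^{-(t-s)\Delta}d^*u_s$. By (2.4) and Jensen's inequality, $|d^*u_t|^2\le CP_{t-s}|\nabla u_s|^2$ for each $s\in[0,t]$. Integrate this over $s$. ∎

## 3 Slow tensors and the definition of $H$

In §§3–5 we fix a sequence $M_i\in\mathcal M(n,\kappa,\varepsilon_i)$ with $\varepsilon_i\to0$. We pass to subsequences countably many times, and take a diagonal subsequence without further comment. Constants may now depend on the sequence, but not on $i$.

**A.** By Lemma 2.1 we may assume the following for each $k\ge0$. There are an integer $d_k$ and a number $\gamma_k>0$ such that the lowest $d_k$ eigenvalues of $L$ on $TM_i^{\otimes k}$ tend to zero, while all the others are at least $\gamma_k$ for large $i$. Let $E_i^k$ be the span of the first $d_k$ eigentensors, and let $\Pi$ be the orthogonal projection onto it. By (2.3), $E_i^0$ consists of the constants.

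**Definition 3.1.** A sequence of smooth $k$-tensors $T_i$ on $M_i$ is *slow* if $\sup_i\|T_i\|_\infty<\infty$ and $\int|DT_i|^2\to0$.

**Lemma 3.2.** *Sequences in $E_i^k$ which are bounded in $L^2$ are slow. Tensor products, contractions and permutations of slow sequences are slow. If $T_i$ is slow then $\|T_i-\Pi T_i\|_2\to0$.*

*Proof.* The first assertion is Lemma 2.1. The second follows from (2.2) and the sentence after it. For the third, $\gamma_k\|T_i-\Pi T_i\|_2^2\le\int|DT_i|^2$. ∎

**B.** The spaces $E_i^k$ are preserved by permutations. Choose orthonormal bases $\{T_i^\alpha\}$ for them, with an index set independent of $i$. We arrange that, for each $\alpha$, either all the $T_i^\alpha$ are antisymmetric or all are annihilated by antisymmetrisation.

Let $O_i$ stand for any one of the following sequences:

- the metric;
- a product $T_i^\alpha\otimes T_i^\beta$;
- a contraction or a permutation of some $T_i^\alpha$.

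By Lemma 3.2 we may assume that there are constants $c_O^\beta$ with
$$O_i-\sum_\beta c_O^\beta\,T_i^\beta\to0\quad\text{in }L^2 .\tag{3.1}$$
For $\alpha,\beta$ of the same degree, the function $\langle T_i^\alpha,T_i^\beta\rangle$ is slow and has mean $\delta_{\alpha\beta}$. Thus
$$\langle T_i^\alpha,T_i^\beta\rangle-\delta_{\alpha\beta}\to0\ \text{ in }L^2,\qquad |DT_i^\alpha|\to0\ \text{ in }L^2 .\tag{3.2}$$

The squared norms of the quantities in (3.1) and (3.2) form a countable family of sequences of nonnegative functions, each tending to zero in $L^1$. If $j(i)\to\infty$ slowly enough, the sum of the first $j(i)$ of them still tends to zero in $L^1$. The set where $\operatorname{Ric}\ge\kappa$ has measure at least $\kappa$. We can therefore choose $x_i\in M_i$ such that

> $\operatorname{Ric}_{x_i}\ge\kappa$, and every quantity in (3.1) and (3.2), evaluated at $x_i$, tends to zero.

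Identify $T_{x_i}M_i$ with $V$ by an orthonormal frame. We may assume that $T_i^\alpha(x_i)\to t^\alpha$ for each $\alpha$. Let $I_k\subset V^{\otimes k}$ be the span of the $t^\alpha$ of degree $k$. These tensors are orthonormal by (3.2). By (3.1), $\bigoplus_kI_k$ contains the metric and is closed under tensor products, contractions and permutations.

**C.** Let $H\subset O(n)$ be the closed subgroup which fixes every $t^\alpha$. The volume form of $M_i$ lies in $E_i^n$, so $H\subset SO(n)$. The next statement is a form of Tannaka–Krein duality, as in Schrijver [23]. We include the proof.

**Proposition 3.3.** *For every $k$, $I_k=(V^{\otimes k})^H$.*

*Proof.* Consider the functions $u\mapsto\langle ut,w\rangle$ on $O(n)$, where $l\geq0$, $t\in I_l$ and $w\in V^{\otimes l}$. They span an algebra of continuous functions on $O(n)/H$ which contains the constants and separates points. By the Stone–Weierstrass theorem it is dense.

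Let $s\in(V^{\otimes k})^H$ be orthogonal to $I_k$, and put $f(u)=\langle us,s\rangle$. This is a function on $O(n)/H$, and
$$\int_{O(n)}f(u)\,\langle ut,w\rangle\,du=\Big\langle\int_{O(n)}u(s\otimes t)\,du,\ s\otimes w\Big\rangle .$$
The inner integral is the orthogonal projection of $s\otimes t$ onto the $O(n)$-invariants. By the first fundamental theorem of invariant theory, these are spanned by permutations $\pi$ of tensor powers of the metric.

For such a $\pi$ we have $\langle s\otimes t,\pi\rangle=\langle s,t'\rangle$, where $t'$ is obtained by contracting $\pi$ with $t$. Since $t'\in I_k$, this vanishes. So $f$ is orthogonal to a dense algebra, and $|s|^2=f(1)=0$. ∎

In particular the antisymmetric $t^\alpha$ form a basis of the algebra $A=(\wedge V)^H$.

## 4 Characterisation of $H$

**A.** For a nonnegative operator $\mathcal R$ on $\wedge^2V$ and a subspace $U$, write $\operatorname{tr}_U\mathcal R$ for the trace of the compression of $\mathcal R$ to $U$. The operators $\tilde R_{x_i}$ need not be bounded. The following lemma nevertheless bounds their part outside $\mathfrak h$ in absolute terms.

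**Lemma 4.1.** *The frames at $x_i$ can be chosen so that $\operatorname{tr}_{\mathfrak h^\perp}\tilde R_{x_i}\to0$.*

*Proof.* Closed subgroups of $O(n)$ satisfy the descending chain condition. So $H$ is the stabiliser of a finite tuple $t$ of the $t^\alpha$. Let $T_i$ be the corresponding tuple of the $T_i^\alpha$.

Change the frame so that $t$ is a point of the orbit $O(n)t$ nearest to $T_i(x_i)$. Then
$$T_i(x_i)=t+\tau_i,\qquad \tau_i\to0,\qquad \tau_i\perp\mathfrak{so}(V)\cdot t .$$

Write $\omega\in\mathfrak{so}(V)$ as $\omega'+\omega''$, with $\omega'\in\mathfrak h$ and $\omega''\in\mathfrak h^\perp$. The group $H$ preserves the normal space to the orbit at $t$. Hence $\omega'\cdot(t+\tau_i)=\omega'\cdot\tau_i$ is normal to the orbit.

The component of $\omega\cdot T_i(x_i)$ tangent to the orbit is therefore $\omega''\cdot t$ plus the tangential part of $\omega''\cdot\tau_i$. The map $\omega''\mapsto\omega''\cdot t$ is injective on $\mathfrak h^\perp$. So for large $i$,
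$$|\omega\cdot T_i(x_i)|\ge c\,|\omega''|,$$
with $c>0$ independent of $\omega$ and $i$. Consequently
$$\operatorname{tr}_{\mathfrak h^\perp}\tilde R_{x_i}=\sum_a\lambda_a|\omega_a''|^2\le c^{-2}|DT_i|^2(x_i)\to0 .\qquad∎$$

**B.** The next proposition is purely algebraic.

**Proposition 4.2.** *Let $H\subset O(n)$ be closed. Suppose there are nonnegative algebraic curvature operators $\mathcal R_i$ with $\operatorname{tr}_{\mathfrak h^\perp}\mathcal R_i\to0$ and $\operatorname{Ric}(\mathcal R_i)\ge\kappa>0$. Then there is an $H$-invariant nonnegative algebraic curvature operator $\bar R$ with image $\mathfrak h$ and with positive Ricci curvature.*

*Proof.* The nonnegative algebraic curvature operators with image in $\mathfrak h$ form an $H$-invariant convex cone $\mathcal C$. Take an element of $\mathcal C$ of maximal rank, and let $\bar R$ be its average over $H$. The image $\mathfrak n$ of $\bar R$ is an ideal of $\mathfrak h$, and it contains the image of every element of $\mathcal C$.

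Let $V_0$ be the kernel of $\operatorname{Ric}(\bar R)$, and let $V_1=V_0^\perp$. Since $\bar R\ge0$, a vector lies in $V_0$ exactly when $\mathfrak n$ annihilates it. Thus $\mathfrak n\subset\wedge^2V_1$.

Let $\mathfrak h_0$ be the orthogonal complement of $\mathfrak n$ in $\mathfrak h$. We show that $\mathfrak h_0\subset\wedge^2V_0$, by a computation going back to Kostant [16]. An element $B\in\mathfrak h_0$ commutes with $\mathfrak n$, and $\bar R(B)=0$. Using the Bianchi identity and the skew symmetry of $B$, for any $x\in V$,
$$0=\sum_j\bar R(e_j,Be_j)x=-2\sum_j\bar R(x,e_j)Be_j=-2B\operatorname{Ric}(\bar R)x .$$
So $B$ vanishes on $V_1$, as claimed. It follows that both
$$V_0\wedge V_1\qquad\text{and}\qquad U=\wedge^2V_0\cap\mathfrak h_0^\perp$$
are contained in $\mathfrak h^\perp$.

Now let $\mathcal R'$ be a nonnegative algebraic curvature operator on $V_0$ with $\operatorname{tr}_U\mathcal R'=0$. Extended by zero, it has image in $\mathfrak h_0$ and so belongs to $\mathcal C$. Its image then lies in $\mathfrak n\cap\mathfrak h_0=0$. By compactness and homogeneity there is therefore a constant $C$ such that
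$$\operatorname{tr}\mathcal R'\le C\operatorname{tr}_U\mathcal R'$$
for all nonnegative algebraic curvature operators $\mathcal R'$ on $V_0$.

Apply this to the compression of $\mathcal R_i$ to $\wedge^2V_0$. We obtain
$$\kappa\dim V_0\le 2\operatorname{tr}_{\wedge^2V_0}\mathcal R_i+\operatorname{tr}_{V_0\wedge V_1}\mathcal R_i\le(2C+1)\operatorname{tr}_{\mathfrak h^\perp}\mathcal R_i\to0 .$$
Hence $V_0=0$. Then $\mathfrak h_0=0$ and $\mathfrak n=\mathfrak h$. ∎

**C.** We use the following results of É. Cartan; see Helgason [13].

- An algebraic curvature operator which is invariant under the Lie algebra formed by its image is the curvature, at a point $o$, of a simply connected symmetric space $S$.
- Orthogonal maps preserving this operator extend to isometries of $S$ fixing $o$.
- If $S$ is compact, its harmonic forms are its parallel forms.

**Theorem 4.3.** *There are a compact simply connected symmetric space $S$ of dimension $n$, and a finite group $\Gamma$ of orientation preserving isometries fixing a point, such that*
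$$A\cong H^*(S;\mathbf R)^\Gamma=H^*(S/\Gamma;\mathbf R).$$
*We have $A^1=0$. The space $S/\Gamma$ is simply connected, and $A$ with zero differential is a model for its real homotopy type.*

*Proof.* Apply Proposition 4.2 to the operators $\tilde R_{x_i}$, using Lemma 4.1. Let $S$ be the symmetric space determined by $\bar R$. It is compact because its Ricci curvature is positive. Its holonomy group is the identity component $H^0$, so $H^*(S;\mathbf R)=(\wedge V)^{H^0}$.

By Borel–Serre [5, Lemme 5.11], $H$ has a finite subgroup $\Gamma$ which meets every component. Then $A=(\wedge V)^H=H^*(S;\mathbf R)^\Gamma$. Since $S$ is simply connected, $A^1=0$.

As $\Gamma$ fixes $o$, the quotient $S/\Gamma$ is simply connected, by Armstrong [1]. Its real homotopy type is that of the algebra of $\Gamma$-invariant forms on $S$. The invariant parallel forms are a quasi-isomorphic subalgebra, and this subalgebra is $A$. ∎

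## 5 Small eigenforms as a homotopy commutative algebra

**A.** Let $\Omega_i$ be the de Rham algebra of $M_i$, and let $F_i\subset\Omega_i$ be the sum of the antisymmetric parts of the $E_i^q$. The correspondence $T_i^\alpha\mapsto t^\alpha$ identifies $F_i$ with $A$ as a graded vector space. In particular $F_i^0=\mathbf R$ and $F_i^1=0$.

By (2.1) there is $\gamma>0$ such that, for large $i$, we have $\Delta\ge\gamma$ on $F_i^\perp$, while $\Delta$ tends to zero on $F_i$. So $F_i$ is a spectral subspace of $\Delta$, and $d$ and $d^*$ commute with $\Pi$. Put
$$h=d^*\Delta^{-1}(1-\Pi).$$
Then
$$1-\Pi=dh+hd,\qquad h^2=0,\qquad h\Pi=\Pi h=0 .\tag{5.1}$$

**Lemma 5.1.** *The operators $h$ are bounded on $L^2$ and on $L^\infty$, uniformly in $i$.*

*Proof.* The $L^2$ norm of $h$ is at most $\gamma^{-1/2}$. For the other bound write
$$h\phi=\int_0^\infty d^*e^{-t\Delta}(1-\Pi)\phi\,dt .$$
By Lemma 2.1, $\|(1-\Pi)\phi\|_\infty\le C\|\phi\|_\infty$. So for $t\le1$ Lemma 2.2 bounds the integrand by $Ct^{-1/2}\|\phi\|_\infty$.

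For $t\ge1$ the integrand equals $e^{-\Delta/2}\,d^*e^{-(t-1/2)\Delta}(1-\Pi)\phi$. By (2.3), (2.4) and the spectral theorem, its supremum is at most $Ce^{-\gamma t/2}\|\phi\|_2$. ∎

**B.** Let $B_i\subset\Omega_i$ consist of all forms of degree at least three, together with the two-forms killed by $h$. It is closed under products, $d$, $h$ and $\Pi$. By (5.1) it contracts onto $F_i^+=\bigoplus_{q\ge2}F_i^q$. Thus $\mathbf R\oplus B_i$ is a subalgebra quasi-isomorphic to $\Omega_i$.

We recall two facts. A $C_\infty$-algebra is an $A_\infty$-algebra whose operations vanish on shuffles.

*Transfer* (Cheng–Getzler [7]). The contraction (5.1) gives $F_i^+$ a $C_\infty$-structure $(m_1,m_2,\dots)$ which is $C_\infty$-quasi-isomorphic to $B_i$. Here $m_1=d$, and for $k\geq2$
$$m_k=\sum_\tau\pm\,\Pi\,\phi_\tau ,$$
the sum being over planar binary trees with $k$ leaves. If $\tau$ has branches $\tau_1$ and $\tau_2$, then
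$$\phi_\tau=\psi_{\tau_1}\wedge\psi_{\tau_2}.$$
Here $\psi$ of a single leaf is the corresponding argument, and $\psi_\sigma=h\phi_\sigma$ for any larger tree $\sigma$.

*Harrison complex* (Kadeishvili [22]). For a $C_\infty$-algebra $B$ concentrated in degrees at least two, let $\mathcal H(B)$ be the quotient of the bar construction $\bigoplus_{r\ge1}B[1]^{\otimes r}$ by the shuffle products. Its differential is induced by the $m_k$, and its cohomology is invariant under $C_\infty$-quasi-isomorphisms. If $\mathbf R\oplus B$ is a commutative model of a simply connected space $X$ of finite type, then
$$\dim H^{k-1}(\mathcal H(B))=\operatorname{rank}\pi_k(X).\tag{5.2}$$

**Proposition 5.2.** *Under the identification of $F_i^+$ with $A^+$, the operation $m_2$ converges to the product of $A$. For each $k\neq2$, $m_k$ converges to zero.*

*Proof.* We take the arguments from among the antisymmetric $T_i^\alpha$.

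For such an argument $a$ we have $\|da\|_2^2\le\langle\Delta a,a\rangle_{L^2}\to0$. Thus $m_1\to0$.

Antisymmetrising (3.1) shows that the coefficients of $\Pi(T_i^\alpha\wedge T_i^\beta)$ converge. The same relation holds in the limit at the points $x_i$, so the limiting coefficients are those of $t^\alpha\wedge t^\beta$. This proves the assertion about $m_2$.

By Lemmas 2.1 and 5.1, each $\psi_\sigma$ is bounded in $L^\infty$. We claim that $\psi_\sigma\to0$ in $L^2$ whenever $\sigma$ has at least two leaves.

If there are exactly two leaves, then $\psi_\sigma=h(1-\Pi)(a\wedge b)$. This tends to zero by Lemmas 3.2 and 5.1.

If there are more, one branch of $\sigma$ has at least two leaves. By induction, $\phi_\sigma$ is then the product of a form tending to zero in $L^2$ and a form bounded in $L^\infty$. So $\phi_\sigma\to0$ in $L^2$, and hence $\psi_\sigma\to0$ in $L^2$.

The last step also shows that $\phi_\tau\to0$ in $L^2$ for every tree with at least three leaves. Therefore $m_k\to0$ for $k\ge3$. ∎

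## 6 Rational ellipticity

**A.** *Proof of Theorem 1.1.* Suppose the theorem is false. Then there are $M_i\in\mathcal M(n,\kappa,1/i)$ for which no pair $(S,\Gamma)$ has the stated properties. Pass to a subsequence as in §3, and take $(S,\Gamma)$ from Theorem 4.3.

For large $i$, the complex $(F_i,d)$ computes $H^*(M_i;\mathbf R)$ and has the same graded dimension as $A$. This gives (1), with
$$Q(z)=\sum_q\operatorname{rank}(d|_{F_i^q})\,z^q .$$

The Harrison complexes of $F_i^+$ and of $A^+$ have the same underlying graded vector space. It is finite dimensional in each degree, since $A^+[1]$ lies in positive degrees. In any given degree the differential depends linearly on finitely many of the $m_k$. By Proposition 5.2 it converges to the differential of $\mathcal H(A^+)$.

The rank of a linear map is lower semicontinuous. So for large $i$,
$$\dim H^{k-1}(\mathcal H(F_i^+))\le\dim H^{k-1}(\mathcal H(A^+)),\qquad 2\le k\le k_0 .$$
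By (5.2) this is (2). Thus $(S,\Gamma)$ has the stated properties for $M_i$ when $i$ is large, which is a contradiction. ∎

**B.** Call a graded algebra *elliptic* if, given the zero differential, it has a finitely generated minimal model. Tensor products of finite dimensional algebras with one generator are elliptic. So are simply connected Poincaré duality algebras of formal dimension four with $b_2\le2$. See [10, §32].

**Lemma 6.1.** *Let $S$ be a compact simply connected symmetric space of dimension at most seven, and let $\Gamma$ be a finite group of orientation preserving isometries. Then $A=H^*(S;\mathbf R)^\Gamma$ is elliptic.*

*Proof.* By Cartan's classification, the possible irreducible factors of $S$ are spheres, $\mathbf{CP}^2$, $\mathbf{CP}^3$, $SU(3)/SO(3)$ and the three dimensional complex quadric. The last two have the real cohomology of $S^5$ and $\mathbf{CP}^3$. So the cohomology of each factor has one generator, and $\Gamma$ acts on these generators by signed permutations. Since $\Gamma$ preserves orientation, $A$ satisfies Poincaré duality.

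*One factor.* The algebra $A$ is generated by the generator of $H^*(S)$ or by its square.

*Two factors, both real cohomology spheres.* If their dimensions differ, an element of $\Gamma$ changes the signs of both generators or of neither. So $A$ is $H^*(S)$ or the cohomology of a sphere. If both have dimension two, $A$ has formal dimension four and $b_2\le2$. If both have dimension three, duality gives $b_3\in\{0,2\}$, and $A$ is the cohomology of $S^6$ or of $S^3\times S^3$.

*The products $S^a\times\mathbf{CP}^2$, $a=2,3$.* Every isometry of $\mathbf{CP}^2$ preserves orientation, so $\Gamma$ fixes the generator of the sphere. Thus $A=H^*(S^a)\otimes H^*(\mathbf{CP}^2)^\Gamma$.

*The product $S^2\times S^2\times S^2$.* Let the generators be $x_1,x_2,x_3$.

- If $\dim A^2=3$, the action is trivial.
- If $\dim A^2\le1$, duality shows that $A$ is the cohomology of $S^6$, $\mathbf{CP}^3$ or $S^2\times S^4$.
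- If $\dim A^2=2$, the group acts through a single reflection, which is a signed permutation fixing $x_1x_2x_3$. After changing the signs of generators it is a transposition. Then $A=H^*(\mathbf{CP}^2\times S^2)$.

*The product $S^2\times S^2\times S^3$.* Let the generators be $x_1,x_2,y$. The group acts on $x_1x_2$ and on $y$ by the same character. If this character is trivial, $A=H^*(S^2\times S^2)^\Gamma\otimes H^*(S^3)$. Otherwise $A^3=A^4=0$ and $\dim A^2\le1$, so $A$ is the cohomology of $S^7$ or of $S^2\times S^5$.

These are all the cases, and $A$ is elliptic in each of them. ∎

*Proof of Theorem 1.2.* Apply Theorem 1.1 with $k_0=3n$, and put $A=H^*(S;\mathbf R)^\Gamma$.

We use the dichotomy for a simply connected space whose rational cohomology is finite dimensional with top degree $n$ [10, §§32–33]. Either $\pi_k\otimes\mathbf Q=0$ for all $k\ge2n$, or every interval $(k,k+n)$ with $k\geq1$ contains the degree of a nonzero rational homotopy group.

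If $A$ is elliptic, Theorem 1.1(2) gives $\pi_k(M)\otimes\mathbf Q=0$ for $2n\le k\le3n$. So $M$ is rationally elliptic. Together with Lemma 6.1 this proves case (1).

Next, $H^2(S;\mathbf R)$ has a basis consisting of the Kähler classes of the irreducible Hermitian factors, and $\Gamma$ acts on this basis by signed permutations. Each orbit of factors contributes at most one dimension to $A^2$. Hence
$$b_2(M)\le\dim A^2\le n/2 .$$

Let $m$ be the number of contributing orbits which consist of a single two-sphere. Every other contributing orbit has total dimension at least four. So $n\ge2m+4(\dim A^2-m)$, that is,
$$n-2m\le2n-4\dim A^2 .$$
In case (2) the right hand side is at most six.

The group $\Gamma$ acts trivially on the cohomology of the $m$ two-spheres. Therefore
$$A=H^*(S^2)^{\otimes m}\otimes H^*(S')^\Gamma ,$$
where $\dim S'\le6$ and $\Gamma$ preserves the orientation of $S'$. By Lemma 6.1, $A$ is elliptic, and hence so is $M$. ∎

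**C.** Lemma 6.1 fails in dimension eight. Let $\Gamma=\mathbf Z_2$ act on $S=\mathbf{CP}^2\times\mathbf{CP}^2$ by conjugation in both factors. The invariant cohomology has Poincaré polynomial $1+3z^4+z^8$, and it is not elliptic.

The orbifold $S/\Gamma$ has $R\ge0$ and positive Ricci curvature, and its underlying space is simply connected. An extension of Theorem 1.2(1) to dimension eight must therefore use an argument which distinguishes manifolds from orbifolds. We have not found one which is uniform under collapse.
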